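\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{One Level at a Time: A Short Proof of the Width--Depth Separation in Homomorphism Indistinguishability}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{One Level at a Time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{treewidth, treedepth, homomorphism indistinguishability}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tkq}{\mathcal{T}^k_q}
\newcommand{\TW}{\mathcal{TW}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\torso}{torso}

\begin{document}
\maketitle

\begin{abstract}
We revisit the class $\mathcal{T}^k_q$ of graphs with a $k$-pebble forest cover of depth at most $q$. Fluck, Seppelt, and Spitzer~(2023) proved that its homomorphism distinguishing closure is properly contained in the class of graphs with treewidth at most $k-1$ and treedepth at most $q$, provided that $2 \leq k-1 \leq q/(3+\log q)$. We give a short proof whose only prerequisites are Menger's theorem and elementary linear algebra over $\mathbb{F}_2$. It uses no logic, no pebble game, and no game characterisation of a width parameter. The separation is obtained for all $2 \leq k < q$, which is the exact range in which it holds. The argument also reproves the theorem of Adler and Fluck~(2024) that $\mathcal{T}^k_q$ is homomorphism distinguishing closed.
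\end{abstract}

\section{Introduction}

The resources of first-order logic with counting can be measured by counting homomorphisms. Two graphs agree on all sentences with $k$ variables precisely if they have the same homomorphism counts from the class $\TW_{k-1}$ of graphs of treewidth less than $k$~\cite{Dvorak}. For sentences of quantifier rank $q$, this role is played by the class $\TD_q$ of graphs of treedepth at most $q$~\cite{Grohe}. Bounding both resources at once leads to the class $\Tkq$ of graphs with a $k$-pebble forest cover of depth at most $q$~\cite{ADW,DJR}.

To compare the strength of such classes, Roberson~\cite{Roberson} introduced the \emph{homomorphism distinguishing closure} $\cl(\mathcal F)$. It consists of the graphs whose homomorphism counts are determined by the counts from $\mathcal F$. The main theorem of Fluck, Seppelt, and Spitzer~\cite[Theorem~4]{FSS} says that
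\[
  \cl(\Tkq) \subsetneq \TW_{k-1} \cap \TD_q
  \qquad\text{whenever}\qquad
  2 \leq k-1 \leq \frac{q}{3+\log_2 q}.
\]
Their hypothesis forces $q \geq 3(k-1) > k$. Their theorem is therefore a special case of the following one, which we prove from first principles.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
  For all $k, q \geq 1$, we have $\cl(\Tkq) = \Tkq \subseteq \TW_{k-1} \cap \TD_q$. The inclusion is proper if and only if $2 \leq k < q$.
\end{restatable}

The proof in~\cite{FSS} has several stages. An analysis of the separators of a grid, building on F\"urer~\cite{Furer}, shows that a robber can evade $k$ cops for $q$ rounds. His strategy is converted into one for the bijective pebble game on CFI graphs~\cite{CFI}, then into a logical equivalence, and then into an equality of homomorphism counts. The inclusion additionally needs the game characterisation of treedepth and Neuen's theorem $\cl(\TW_{k-1}) = \TW_{k-1}$~\cite{Neuen}, which rests on the min-max theorem of Seymour and Thomas~\cite{ST}.

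The equality $\cl(\Tkq) = \Tkq$ was left open in~\cite{FSS} and is due to Adler and Fluck~\cite{AF}; see also the joint journal version~\cite{AFSS}. They add a further stage, in which a cop strategy is made monotone by a breadth-first reorganisation of so-called pre-tree-decompositions. More recently, Neuen and Seppelt~\cite{NS} proved without logic that $\TW_{k-1}$ and $\TD_q$ equal their closures. This gives another route to the inclusion $\cl(\Tkq) \subseteq \TW_{k-1} \cap \TD_q$, but does not show that it is proper.

Our proof consists of three short arguments.
\begin{enumerate}
  \item A parity argument shows that every graph in $\cl(\Tkq)$ satisfies a simple recursive condition, which we call being $q$-searchable (\cref{prop:searchable}).
  \item Every $q$-searchable graph is in $\Tkq$ (\cref{prop:cover}). We build its forest cover one level at a time, always continuing from a partial solution with as few vertices as possible.
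  \item A path joined to a clique lies in $\TW_{k-1} \cap \TD_q$ but not in $\Tkq$ (\cref{prop:example}).
\end{enumerate}

The first step starts from Roberson's description of homomorphisms into CFI graphs by linear equations~\cite{Roberson}. Like~\cite{NS}, it argues directly with his certificates of unsolvability. The second step follows the top-down order of~\cite{AF}. Its tool is the pulling lemma of Korhonen and Lokshtanov~\cite{KL}, who likewise use it to shrink the vertex set of a torso; the technique goes back at least to Bellenbaum and Diestel~\cite{BD}. Both borrowed tools are proved below. The main simplification comes from reading the pulling lemma as a statement about \emph{minors}. As such, it preserves width and depth together, and no separate accounting of depth is needed. The third step replaces the analysis of grids and gives the exact range of parameters.

\section{Preliminaries}

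\subparagraph{Graphs.}
Graphs are finite and simple, and may be empty. For $S \subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. We call $S$ \emph{connected} if $G[S]$ is non-empty and connected. The \emph{components} of $S$ are its maximal connected subsets. We often use that a connected set which meets $S$ and avoids $N(S)$ is contained in $S$.

A graph $H$ is a \emph{minor} of $G$ if there are disjoint connected \emph{branch sets} $B_x \subseteq V(G)$, $x \in V(H)$, such that $G$ has an edge between $B_x$ and $B_y$ whenever $xy \in E(H)$.

For $U \subseteq V(G)$, the graph $\torso(U)$ has vertex set $U$. Two of its vertices are adjacent if they are joined in $G$ by a path with no inner vertex in $U$. Thus, for every component $C$ of $V(G) \setminus U$, the set $N(C)$ is a clique of $\torso(U)$. Also, if $S$ is connected in $G$ and meets $U$, then $S \cap U$ is connected in $\torso(U)$.

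An \emph{$A$--$B$ path} is a path, possibly a single vertex, that meets $A$ exactly in its first vertex and $B$ exactly in its last.

\begin{theorem}[Menger, see {\cite[Theorem~3.3.1]{Diestel}}]\label{thm:menger}
  For all $A, B \subseteq V(G)$, there are a set $Z \subseteq V(G)$ meeting every $A$--$B$ path and pairwise disjoint $A$--$B$ paths $Q_z$, $z \in Z$, such that $z$ lies on $Q_z$.
\end{theorem}

\subparagraph{Homomorphisms.}
Let $\hom(F,G)$ be the number of maps $V(F) \to V(G)$ that send edges to edges. A graph $G$ belongs to $\cl(\mathcal F)$ if any two graphs $H, H'$ with $\hom(F,H) = \hom(F,H')$ for all $F \in \mathcal F$ also satisfy $\hom(G,H) = \hom(G,H')$. Clearly $\mathcal F \subseteq \cl(\mathcal F)$.

\subparagraph{Width and Depth.}
A graph is in $\TW_{k-1}$ if the nodes of some tree can be assigned \emph{bags} of at most $k$ vertices so that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree.

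A \emph{forest cover} of $G$ is the ancestor order $\preceq$ of a rooted forest on $V(G)$, with the roots minimal, such that adjacent vertices of $G$ are comparable. Its \emph{depth} is the maximum size of a chain. The class $\TD_q$ consists of the graphs with a forest cover of depth at most $q$. Write $D_v \coloneqq \{w \mid v \preceq w\}$.

\begin{observation}
  Every forest cover has the following properties.
  \begin{description}
    \item[(F1)] If $u \in N(D_v)$, then $u \prec v$.
    \item[(F2)] If $w$ is a child of $v$, then $N(D_w) \subseteq N(D_v) \cup \{v\}$.
    \item[(F3)] Every connected set has a least element.
  \end{description}
\end{observation}

Indeed, a vertex $u \in N(D_v)$ is comparable with some $w \in D_v$. As $u \notin D_v$, it is an ancestor of $w$, and hence a proper ancestor of $v$. This is (F1), and (F2) follows. If $m$ is a minimal element of a connected set, then the set avoids $N(D_m)$ by (F1), and so lies in $D_m$.

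Finally, a \emph{$k$-pebbling} of a forest cover is a map $p \colon V(G) \to \{1,\dots,k\}$ with $p(u) \neq p(v)$ whenever $u \prec v \preceq w$ and $uw \in E(G)$. The class $\Tkq$ consists of the graphs having a forest cover of depth at most $q$ that admits a $k$-pebbling. The only member of $\T^k_0$ is the empty graph.

\section{Forest Covers of Bounded Width and Depth}\label{sec:covers}

This section contains the graph-theoretic part of the proof. We first trade pebblings for a bound on neighbourhoods. Call a forest cover \emph{$k$-narrow} if $|N(D_v)| < k$ for every vertex $v$. The next two lemmas record routine facts, cf.~\cite[Section~3]{FSS}; their proofs are in \cref{app:routine}.

\begin{restatable}{lemma}{lemNarrow}\label{lem:narrow}
  A forest cover admits a $k$-pebbling if and only if it is $k$-narrow. Moreover, $\Tkq \subseteq \TW_{k-1} \cap \TD_q$.
\end{restatable}

\begin{restatable}{lemma}{lemOperations}\label{lem:operations}
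  Let $k \geq 1$, $j \geq 0$, and $G \in \T^k_j$.
  \begin{enumerate}
    \item Every minor of $G$ is in $\T^k_j$.
    \item Adding to $G$ any number of new vertices, the neighbourhood of each being a clique of $G$ of size less than $k$, yields a graph in $\T^k_{j+1}$.
  \end{enumerate}
\end{restatable}

\subsection{Growing a Cover Level by Level}

A narrow cover takes a graph apart by repeatedly deleting one vertex from a set with few neighbours. The following relaxation allows the set to be enlarged before each deletion.

\begin{definition}\label{def:searchable}
  Fix a graph $G$ and $k \geq 1$. Only the empty set is \emph{$0$-searchable}. A set $A \subseteq V(G)$ is \emph{$(j+1)$-searchable} if for every component $C$ of $A$ there are $R \subseteq V(G)$ and $v \in V(G)$ such that
  \[
    C \subseteq R, \qquad |N(R)| < k, \qquad R \setminus \{v\} \text{ is $j$-searchable}.
  \]
\end{definition}

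One may picture cops on $N(R)$ confining a robber to $R$ while one more cop lands on $v$. Since a connected subset of a set lies in one of its components, the definition immediately gives the following.

\begin{observation}\label{obs:local}
  If every component of $A$ is contained in a $j$-searchable set, then $A$ is $j$-searchable.
\end{observation}

The obstacle to obtaining a narrow cover is that $C$ may have more neighbours than $R$. We remove it with a version of the pulling lemma~\cite[Lemma~4.9]{KL}.

\begin{lemma}\label{lem:pull}
  Let $U \subseteq V(G)$, let $C$ be a component of $V(G) \setminus U$, and let $C \subseteq R \subseteq V(G)$ with $|N(R)| < |N(C)|$. Then there is a set $U' \subseteq V(G)$ such that
  \begin{enumerate}
    \item $|U'| < |U|$,
    \item every component of $V(G) \setminus U'$ is contained in $R$ or in $V(G) \setminus U$, and
    \item $\torso(U')$ is a minor of $\torso(U)$.
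  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $Z$ and the paths $Q_z$ from \cref{thm:menger} for $A = N(C)$ and $B = N(R)$. Then $|Z| \leq |N(R)| < |N(C)|$. Each $Q_z$ ends outside $C$ and never returns to $N(C)$, so it avoids $C$. Hence $C$ lies in a component $C'$ of $V(G) \setminus Z$, and $N(C) \subseteq C' \cup Z$. A path from $C$ to $N(R)$ contains an $N(C)$--$N(R)$ path and so meets $Z$. Thus $C'$ avoids $N(R)$, which gives $C' \subseteq R$. Put
  \[
    U' \coloneqq (U \setminus C') \cup Z.
  \]
  As $U' \setminus Z \subseteq U \setminus N(C)$ and $N(C) \subseteq U$, we have $|U'| \leq |U| - |N(C)| + |Z| < |U|$. The set $C'$ is a component of $V(G) \setminus U'$, and the other components avoid $U$ because $U \subseteq U' \cup C'$. This proves the first two assertions.

  For $z \in Z$, let $P_z$ be the vertex set of the initial segment of $Q_z$ ending in $z$. This segment starts in $N(C) \subseteq C' \cup Z$ and meets $Z$ only in $z$, so $P_z \subseteq C' \cup \{z\}$. For $x \in U' \setminus Z$, let $P_x \coloneqq \{x\}$. The sets $P_x$, $x \in U'$, are disjoint and connected, and each meets $U$. Hence the sets $B_x \coloneqq P_x \cap U$ are disjoint and connected in $\torso(U)$. We claim that they are the required branch sets.

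  Let $xy$ be an edge of $\torso(U')$, witnessed by a path $Q$ in $G$. If $x, y \in Z$, then $B_x$ and $B_y$ both meet the clique $N(C)$ of $\torso(U)$. Otherwise, say $x \notin Z$. Then $Q - y$ starts outside $C'$ and avoids $Z$, so it avoids $C'$. The inner vertices of $Q$ therefore lie outside $U' \cup C' \supseteq U$. Thus the connected set $P_x \cup V(Q) \cup P_y$ meets $U$ exactly in $B_x \cup B_y$, which is consequently connected in $\torso(U)$. In both cases, $\torso(U)$ has an edge between $B_x$ and $B_y$.
\end{proof}

\begin{proposition}\label{prop:cover}
  If $V(G)$ is $q$-searchable, then $G \in \Tkq$.
\end{proposition}

\begin{proof}
  For $0 \leq j \leq q$, call a set $U \subseteq V(G)$ \emph{$j$-good} if
  \[
    \torso(U) \in \T^k_j
    \qquad\text{and}\qquad
    V(G) \setminus U \text{ is $(q-j)$-searchable}.
  \]
  The empty set is $0$-good. A $q$-good set must be $V(G)$, whose torso is $G$. So it suffices to find a $(j+1)$-good set, given that $j < q$ and that a $j$-good set exists.

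  Let $U$ be a $j$-good set of minimum size. For each component $C$ of $V(G) \setminus U$, \cref{def:searchable} provides a set $R_C \supseteq C$ and a vertex $v_C$ such that $|N(R_C)| < k$ and $R_C \setminus \{v_C\}$ is $(q-j-1)$-searchable. The same pair witnesses that $R_C$ itself is $(q-j)$-searchable. If $|N(C)| \geq k$, then \cref{lem:pull} yields a smaller set $U'$, which is $j$-good by \cref{lem:operations}(1) and \cref{obs:local}. Hence $|N(C)| < k$ for every $C$.

  Let $U^+$ arise from $U$ by adding $v_C$ for every $C$ with $v_C \in C$. Then $\torso(U^+)$ is a subgraph of the graph obtained from $\torso(U)$ by adding each such $v_C$ with the clique $N(C)$ as its neighbourhood. By \cref{lem:operations}, $\torso(U^+) \in \T^k_{j+1}$. Every component of $V(G) \setminus U^+$ lies in some $R_C \setminus \{v_C\}$. By \cref{obs:local}, $U^+$ is $(j+1)$-good.
\end{proof}

\subsection{The Syntactic Separation}

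For $k = 2$, paths separate the two graph classes~\cite{Furer,FSS}. For larger $k$, it is enough to add universal vertices.

\begin{proposition}\label{prop:example}
  Let $k, q \geq 1$. Then $\Tkq \neq \TW_{k-1} \cap \TD_q$ if and only if $2 \leq k < q$.
\end{proposition}

\begin{proof}
  The graphs in $\TW_0$ are edgeless and hence in $\T^1_1$. If $k \geq q$, then every forest cover of depth at most $q$ is $k$-narrow by (F1). By \cref{lem:narrow}, the classes thus coincide for $k = 1$ and for $k \geq q$.

  Let $2 \leq k < q$ and $r \coloneqq q-k+2 \geq 3$. Let $G$ consist of a path $v_1 \dots v_{2r}$, a disjoint clique $K$ of size $k-2$, and all edges between the two. The bags $K \cup \{v_i, v_{i+1}\}$ show that $G \in \TW_{k-1}$. Since $2r < 2^r$, repeated halving gives a forest cover of the path of depth at most $r$. Putting $K$ before it as a chain shows that $G \in \TD_q$.

  Consider a $k$-narrow forest cover of $G$. Suppose that $v_{i-1} \prec v_i \succ v_{i+1}$ for some $i$. Then the greatest vertex $w$ of the clique $K \cup \{v_i\}$ has the other $k$ vertices of $K \cup \{v_{i-1}, v_i, v_{i+1}\}$ as neighbours and as ancestors. This contradicts $|N(D_w)| < k$. Hence, for some $m$,
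  \[
    v_1 \succ \dots \succ v_m \prec \dots \prec v_{2r}.
  \]
  One of these two chains has at least $r+1$ vertices. Together with $K$, it forms a chain of size at least $q+1$. By \cref{lem:narrow}, $G \notin \Tkq$.
\end{proof}

\section{Homomorphism Counts}

It remains to show that the graphs $G \in \cl(\Tkq)$ are $q$-searchable. We find a homomorphism to $G$ from some $F \in \Tkq$, along with weights that allow us to carry the sets $D_a$ of $F$ over to $G$.

\subsection{Parity Weights from CFI Graphs}

The next lemma and its proof are essentially Roberson's~\cite[Section~3]{Roberson}; the coefficients in the proof describe what he calls a weak oddomorphism. We do not assume that $G$ is connected.

\begin{lemma}\label{lem:parity}
  Let $\mathcal F$ be a graph class, $G \in \cl(\mathcal F)$, and $u \in V(G)$. There are $F \in \mathcal F$, a homomorphism $\psi \colon F \to G$, and weights $\lambda_a \in \Ftwo$, $a \in V(F)$, such that the sums
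  \[
    \sigma_S(v) \coloneqq \sum_{a \in S,\ \psi(a) = v} \lambda_a
    \qquad (S \subseteq V(F),\ v \in V(G))
  \]
  have the following properties:
  \begin{enumerate}
    \item $\sigma_{V(F)}(u) = 1$, and
    \item $\sigma_S(v) = \sigma_S(w)$ whenever $vw \in E(G)$ and $v, w \notin \psi(N(S))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $E(v)$ be the set of edges of $G$ at $v$. Let $c_0 \colon V(G) \to \Ftwo$ be the zero function and $c_1$ the indicator function of $u$. For $i \in \{0,1\}$, the CFI graph $G_i$ has as vertices the pairs $(v,s)$ with $v \in V(G)$, $s \in \Ftwo^{E(v)}$, and $\sum_e s_e = c_i(v)$. Two pairs $(v,s)$ and $(w,t)$ are adjacent if $vw \in E(G)$ and $s_{vw} = t_{vw}$. A homomorphism from a graph $F$ to $G_i$ is thus a homomorphism $\psi \colon F \to G$ together with a solution of the system
  \begin{equation}\label{eq:system}
  \begin{aligned}
    \sum_{e \in E(\psi(a))} x_{a,e} &= c_i(\psi(a)) && \text{for } a \in V(F),\\
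    x_{a,\psi(a)\psi(b)} + x_{b,\psi(a)\psi(b)} &= 0 && \text{for } ab \in E(F).
  \end{aligned}
  \end{equation}
  For $i = 0$ the system is homogeneous. So for $i = 1$ it has either equally many solutions or none. Summing over $\psi$, we see that $\hom(F,G_0) \neq \hom(F,G_1)$ if and only if the system for $i = 1$ is unsolvable for some $\psi$.

  This is the case for $F = G$ and $\psi$ the identity: every unknown then occurs in exactly two equations, so the equations add up to $0 = 1$. As $G \in \cl(\mathcal F)$, it is also the case for some $F \in \mathcal F$ and some $\psi$. By Gaussian elimination, a linear combination of the equations~\eqref{eq:system} for these $F$ and $\psi$ reads $0 = 1$. Denote its coefficients by $\lambda_a$, $a \in V(F)$, and $\mu_{ab}$, $ab \in E(F)$. Its right-hand side is $\sigma_{V(F)}(u)$, which proves the first property.

  Let $vw \in E(G)$. For each $a$ with $\psi(a) = v$, the unknown $x_{a,vw}$ cancels, so $\lambda_a$ is the sum of $\mu_{ab}$ over the neighbours $b$ of $a$ with $\psi(b) = w$. Now consider all edges $ab$ of $F$ with $\psi(a) = v$ and $\psi(b) = w$. Then $\sigma_S(v)$ is the sum of $\mu_{ab}$ over those with $a \in S$. Symmetrically, $\sigma_S(w)$ is the sum over those with $b \in S$. If $v, w \notin \psi(N(S))$, then none of these edges has exactly one end in $S$, and the two sums agree.
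\end{proof}

\subsection{The Semantic Separation}

\begin{proposition}\label{prop:searchable}
  Let $k, q \geq 1$. If $G \in \cl(\Tkq)$, then $V(G)$ is $q$-searchable.
\end{proposition}

\begin{proof}
  Let $u \in V(G)$. Take $F \in \Tkq$, $\psi$, and $\sigma$ from \cref{lem:parity}, and fix a $k$-narrow forest cover of $F$ of depth at most $q$. For $a \in V(F)$, put
  \[
    X_a \coloneqq \psi(N(D_a)),
    \qquad
    R_a \coloneqq \{v \in V(G) \setminus X_a \mid \sigma_{D_a}(v) = 1\}.
  \]
  By \cref{lem:parity}(2), $N(R_a) \subseteq X_a$. In particular, $|N(R_a)| < k$.

  We show by induction on $j \geq 1$ that $R_a$ is $j$-searchable whenever all chains in $D_a$ have size at most $j$. It suffices to prove that $R_a \setminus \{\psi(a)\}$ is $(j-1)$-searchable. Every vertex $v$ of this set satisfies
  \[
    1 = \sigma_{D_a}(v) = \sum_{b \text{ child of } a} \sigma_{D_b}(v).
  \]
  If $j = 1$, then $a$ has no children and the set is empty. If $j > 1$, let $C$ be a component of the set. Pick $v \in C$ and a child $b$ of $a$ with $\sigma_{D_b}(v) = 1$. The set $C$ avoids $X_a \cup \{\psi(a)\}$, which contains $X_b$ by (F2). So $v \in R_b$ and $C$ avoids $N(R_b)$, whence $C \subseteq R_b$. As $R_b$ is $(j-1)$-searchable, \cref{obs:local} completes the induction.

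  By \cref{lem:parity}(1), some root $a$ has $\sigma_{D_a}(u) = 1$. Since $X_a = \emptyset$ by (F1), the $q$-searchable set $R_a$ contains the component of $u$ in $G$. As $u$ was arbitrary, $V(G)$ is $q$-searchable by \cref{obs:local}.
\end{proof}

\thmMain*

\begin{proof}
  \Cref{prop:searchable,prop:cover} give $\cl(\Tkq) \subseteq \Tkq$, and the reverse inclusion is trivial. The remaining assertions are \cref{lem:narrow} and \cref{prop:example}.
\end{proof}

\section{Outlook}

We have determined the closure of $\Tkq$, and exactly when it differs from $\TW_{k-1} \cap \TD_q$, from one linear system and one application of Menger's theorem. Roberson~\cite{Roberson} conjectured that every class closed under minors and disjoint unions equals its closure. Since Kristj\'ansson~\cite{Kristjansson} has refuted this, other sufficient conditions are of interest. \Cref{prop:cover} uses little about the classes $\T^k_j$ beyond the two operations of \cref{lem:operations}. It is natural to ask for which other classes built in rounds by gluing along cliques the same argument works.

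\appendix

\section{Routine Facts on Narrow Covers (Proofs of \cref{lem:narrow,lem:operations})}\label{app:routine}

\lemNarrow*

\begin{proof}
  By (F1), a map $p \colon V(G) \to \{1,\dots,k\}$ is a pebbling if and only if $p(v) \notin p(N(D_v))$ for all $v$. In a $k$-narrow cover, such a map can be chosen greedily, starting from the roots. Conversely, if $u \prec u'$ both lie in the chain $\beta(v) \coloneqq N(D_v) \cup \{v\}$, then $u \in N(D_{u'})$. So a $k$-pebbling is injective on $\beta(v)$, and $|N(D_v)| < k$.

  Given a $k$-narrow cover, assign the bag $\beta(v)$ to each node $v$ of the forest, and join the roots to a new node with an empty bag. An edge $uv$ with $u \prec v$ lies in $\beta(v)$. If $u \in \beta(v)$ and $u \neq v$, then $u \prec v$ by (F1), and $u$ lies in the bag of the parent of $v$ by (F2). So the bags containing $u$ form a subtree, and $\Tkq \subseteq \TW_{k-1}$. The inclusion in $\TD_q$ holds by definition.
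\end{proof}

\lemOperations*

\begin{proof}
  Fix a $k$-narrow forest cover of $G$ of depth at most $j$.

  (1) Let $H$ be a minor of $G$ with branch sets $B_x$. By (F3), each $B_x$ has a least element $m_x$. Order $V(H)$ by setting $x \preceq y$ if $m_x \preceq m_y$. For $xy \in E(H)$, the connected set $B_x \cup B_y$ has a least element, so $x$ and $y$ are comparable. We thus have a forest cover of $H$ of depth at most $j$.

  Let $x \in N_H(D_y)$, with a neighbour $z \in D_y$. Then $B_z \subseteq D_{m_y}$ and $m_x \notin D_{m_y}$. So the connected set $B_x \cup B_z$ meets $N_G(D_{m_y})$, necessarily in $B_x$. As the branch sets are disjoint, $|N_H(D_y)| \leq |N_G(D_{m_y})| < k$.

  (2) Make each new vertex $v$ a child of the greatest vertex $g$ of the clique $N(v)$, or a root if $N(v) = \emptyset$. This gives a forest cover of depth at most $j+1$ with $|N(D_v)| = |N(v)| < k$. Let $w$ be an old vertex. By (F1), $N(D_w)$ contains no new vertex. A new vertex $v$ enters $D_w$ only if its parent $g$ is in $D_w$, and all other neighbours of $v$ are adjacent to $g$. Hence $N(D_w)$ does not grow.
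\end{proof}

\end{document}
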